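\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\co}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}

\title[Strong Gelfand pairs and Gelfand-Graev modules]{Strong Gelfand pairs and degenerate Gelfand-Graev modules of general linear groups over finite local rings}
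\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a principal ideal local ring of length $\ell$ whose residue field has $q$ elements and arbitrary characteristic. We prove that $\GL_n(R)$, $n\ge2$, and its mirabolic subgroup form a strong Gelfand pair if and only if $n=2$, or $\ell=1$, or $(n,\ell,q)=(3,2,2)$. In particular, $\GL_2(R)$ and its Borel subgroup always form a strong Gelfand pair. For $q\geq 3$, this last property characterizes the principal ideal rings among finite commutative local rings. We also decompose every degenerate Gelfand-Graev module of $\GL_2(R)$, for all $\ell$ and $q$, and find its largest multiplicity.
\end{abstract}
\maketitle

\section{Introduction}

Let $\co$ be the ring of integers of a non-archimedean local field, with uniformizer $\varpi$ and residue field $\kk$ of order $q$ and characteristic $p$. We allow $p=2$. The rings $\co_\ell=\co/\varpi^\ell\co$, $\ell\ge 1$, are exactly the finite principal ideal local rings. Put $\phi_0=1$ and $\phi_i=|\co_i^\times|=(q-1)q^{i-1}$ for $i\ge1$. All representations are complex.

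A finite group $G$ and a subgroup $H$ form a \emph{strong Gelfand pair} if every irreducible representation of $H$ induces to a multiplicity-free representation of $G$. Equivalently, every irreducible representation of $G$ has multiplicity-free restriction to $H$. For a finite commutative ring $R$, let $\PP_n(R)\subset\GL_n(R)$ be the mirabolic subgroup, which we take to be the stabilizer of the column vector $e_1$. An automorphism of $\GL_n(R)$ carries it to the group of matrices with last row $(0,\dots,0,1)$. Let $\mu_n(R)$ be the largest multiplicity in the restriction to $\PP_n(R)$ of an irreducible representation of $\GL_n(R)$. The Borel subgroup $\B(R)$ of $\GL_2(R)$ is the product of $\PP_2(R)$ and the center, so $(\GL_2(R),\B(R))$ is a strong Gelfand pair exactly when $\mu_2(R)=1$.

Over a finite field, $\mu_n=1$ for all $n$ \cite[Section 13]{Zel}. Over $\co_\ell$, the representations induced from the smallest and the largest irreducible representations of $\PP_2$ are multiplicity-free by Casselman \cite{Cas} and by Patel and Singla \cite{PS}, respectively. Gupta and Singla \cite[Theorem 1.1]{GS} proved that $\mu_2(\co_\ell)=1$ when $p$ is odd. We settle the question for all $n$, $\ell$ and $q$.

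\begin{thm}\label{thm:main}
Let $n\ge2$ and $\ell\ge1$. The pair $(\GL_n(\co_\ell),\PP_n(\co_\ell))$ is a strong Gelfand pair if and only if
\[
n=2,\qquad\text{or}\qquad \ell=1,\qquad\text{or}\qquad (n,\ell,q)=(3,2,2).
\]
Moreover, for $n\ge3$ we have $\mu_n(\co_\ell)\ge\phi_{\ell/2}$ if $\ell$ is even, and $\mu_n(\co_\ell)\ge q^{(\ell-1)/2}$ if $\ell$ is odd.
\end{thm}

\begin{corollary}
The pair $(\GL_2(\co_\ell),\B(\co_\ell))$ is a strong Gelfand pair for every $\ell$ and every residue characteristic.
\end{corollary}

Theorem \ref{thm:main} is proved in Sections \ref{sec:two} and \ref{sec:higher}. For $n=2$ the proof compares two double coset counts and needs no construction of irreducible representations. The next result, proved in Section \ref{sec:rings}, shows that the ring has to be principal.

\begin{thm}\label{thm:rings}
Let $R$ be a finite commutative local ring with residue field of order $q$, and suppose that $R$ is not a principal ideal ring. Then $\mu_n(R)>1$ for every $n\ge3$, and $\mu_2(R)\ge q-1$. Hence, among finite commutative local rings with $q\ge3$, the pair $(\GL_2(R),\B(R))$ is a strong Gelfand pair exactly for the principal ones.
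\end{thm}

These theorems decide the strong Gelfand property over all finite commutative local rings, except when $n=2$, $q=2$ and $R$ is not principal. We do not classify that case. Remark \ref{rem:two} shows that it contains further strong Gelfand pairs.

We now turn to Gelfand-Graev modules. Fix an additive character $\psi$ of $\co_\ell$ that is nontrivial on $\varpi^{\ell-1}\co_\ell$. Let $U$ be the upper unipotent subgroup of $\GL_2(\co_\ell)$. For $0\le t\le\ell$, put
\[
\psi_t\mat1x01=\psi(\varpi^{\ell-t}x),\qquad V^t=\Ind_U^{\GL_2(\co_\ell)}\psi_t .
\]
Then $V^\ell$ is the Gelfand-Graev module, studied in \cite{Hil95,PS}, and the $V^t$ with $t<\ell$ are the degenerate Gelfand-Graev (DGG) modules. Write $m_t(\pi)$ for the multiplicity of an irreducible representation $\pi$ in $V^t$, and $a(t,\ell)=\max_\pi m_t(\pi)$. For odd $p$, Gupta and Singla \cite{GS} found the cuspidal and split semisimple multiplicities and decomposed $V^t$ for $\ell\le4$. They also showed that $a(t,\ell)$ depends on $q$ when $t<\ell-1$. The decomposition for general $\ell$ was left open there, and we give it below. The types of representations are recalled in Section \ref{sec:prelim}.

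\begin{thm}\label{thm:dgg}
Let $\ell\ge2$, $0\le t<\ell$ and $s=\ell-t$. Put $\varepsilon(s)=\phi_{s/2}$ for even $s$ and $\varepsilon(s)=0$ for odd $s$.
\begin{enumerate}
\item The non-regular part of $V^t$ is a direct sum of $q$ pairwise disjoint twists of the module $V^t$ of $\GL_2(\co_{\ell-1})$.
\item We have $m_t(\pi)=0$ for cuspidal $\pi$, and $m_t(\pi)=2$ for split semisimple $\pi$.
\item The split non-semisimple representations are partitioned, independently of $t$, into families $\cN_r$ $(1\le r\le\ell)$ and $\cS_j$ $(1\le j<\ell/2)$ of sizes
\[
|\cN_r|=\begin{cases}\frac12\phi_\ell\phi_{\ell-r},& r<\ell\text{ and $r$ even},\\ \phi_\ell\phi_{\ell-r},&\text{otherwise},\end{cases}
\qquad |\cS_j|=\tfrac12\phi_\ell\phi_{\ell-2j}.
\]
For $\pi\in\cN_r$ and $\pi'\in\cS_j$,
\[
m_t(\pi)=\begin{cases}\varepsilon(s),&s<r,\\ q^{\lfloor s/2\rfloor},&s=r<\ell,\\ \phi_{\lfloor \ell/2\rfloor},&s=r=\ell,\\0,&s>r,\end{cases}
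\qquad
m_t(\pi')=\begin{cases}\varepsilon(s),&s<2j,\\ (q-2)q^{j-1},&s=2j,\\ 2\phi_j,&s>2j.\end{cases}
\]
\end{enumerate}
\end{thm}

The case $\ell=1$ is classical, so the theorem determines every $V^t$ and its endomorphism algebra by induction on $\ell$. The same formulas hold for even and odd $q$.

\begin{corollary}\label{cor:bound}
Let $\ell\ge2$, $0\le t<\ell$ and $i=\lfloor(\ell-t)/2\rfloor$. Then
\[
a(t,\ell)=\begin{cases}2\phi_i,&\ell-t\text{ odd},\\ q^i,&\ell-t\text{ even and }t>0,\\ \max\{2,\phi_i\},&\ell\text{ even and }t=0.\end{cases}
\]
\end{corollary}

Section \ref{sec:dgg} contains the definition of the families and the proofs of these two statements.

\section{Preliminaries}\label{sec:prelim}

We write $\langle\ ,\ \rangle$ for intertwining numbers, and a \emph{character} is a one-dimensional representation. We use Mackey's formulas and Clifford's theorem throughout. Inflation gives $\mu_n(R)\ge\mu_n(R')$ whenever $R'$ is a quotient of $R$.

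Put $\p=\varpi\co_\ell$, $\Gamma^0=\co_\ell^\times$ and $\Gamma^i=1+\p^i$ for $i\ge1$. For a character $\eta$ of $\Gamma^0$, let $v(\eta)$ be the largest $i\le\ell$ such that $\eta$ is trivial on $\Gamma^{\ell-i}$. The characters with $v\ge i$ form a group of order $\phi_{\ell-i}$.

\subsection{Orbits}
Let $G=\GL_n(\co_\ell)$ and $P=\PP_n(\co_\ell)$, with $\ell\ge2$. Put $K^i=1+M_n(\p^i)$ and $K=K^{\ell-1}$. The characters of $K$ are
\[
\psi_A(1+X)=\psi(\tr AX),\qquad A\in M_n(\kk).
\]
The matrices $A$ occurring in an irreducible representation $\pi$ of $G$ form a conjugacy class, the \emph{orbit} of $\pi$. A \emph{twist} of $\pi$ is its tensor product with some $\eta\circ\det$. Twisting can translate the orbit by any scalar, and it does not change the multiplicities in $\pi|_P$.

For $n=2$, the representation $\pi$ is \emph{regular} if its orbit is non-scalar. It is then \emph{cuspidal}, \emph{split semisimple} or \emph{split non-semisimple} according as $A$ has no eigenvalue, two eigenvalues or one eigenvalue in $\kk$.

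\subsection{The groups $\PP_2(\co_\ell)$}
Let $n=2$, and let $Z$ and $T$ be the center and the diagonal torus of $G$. Put
\[
u(x)=\mat1x01,\qquad \bar u(c)=\mat10c1,\qquad h(y)=\mat100y,\qquad U^i=u(\p^i).
\]
The characters $\psi_t$ represent the $P$-orbits of characters of $U$. The orbit of $\psi_t$ has size $\phi_t$, and its stabilizer is $H_t=h(\Gamma^t)U$. So the irreducible representations of $P$ are
\[
\tau_{t,\eta}=\Ind_{H_t}^P\theta_{t,\eta},\qquad \theta_{t,\eta}\mat1x0y=\eta(y)\psi(\varpi^{\ell-t}x).
\]
Here $\eta$ is a character of $\Gamma^0$, and only $\eta|_{\Gamma^t}$ matters. The restriction of $\tau_{t,\eta}$ to $h(\Gamma^0)$ is $\Ind_{\Gamma^t}^{\Gamma^0}\eta$. For an irreducible representation $\pi$ of $G$, Frobenius reciprocity gives
\begin{equation}\label{eq:fixed}
\dim\pi^{U^t}=\sum_{i=0}^t\phi_i\,m_i(\pi).
\end{equation}

The next lemma is known \cite{Hil95,PS}. We recall its proof by Gelfand's trick, which works for all $p$.

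\begin{lemma}\label{lem:gg}
The module $V^\ell$ is multiplicity-free. For $\ell\ge2$, its constituents are exactly the regular representations.
\end{lemma}

\begin{proof}
Let $g=\mat abcd$. If $c\in\p$ and $xc=0$, then
\begin{equation}\label{eq:comm}
u(x)g=g\,u(xd/a).
\end{equation}
So if $g$ intertwines $\psi_\ell$, then $\psi(x(d/a-1))=1$ whenever $xc=0$. This means that $d-a\in c\,\co_\ell$, a condition which also holds when $c$ is a unit. Hence $UgU$ contains a matrix with equal diagonal entries. The anti-involution that exchanges the diagonal entries fixes this matrix and fixes $U$ pointwise. Therefore $\operatorname{End}_G(V^\ell)$ is commutative.

Next, $m_\ell(\pi)\neq0$ exactly when $U^{\ell-1}$ acts nontrivially on $\pi$. This happens exactly when some $A$ in the orbit has $A_{21}\ne0$, that is, when the orbit is non-scalar.
\end{proof}

For cuspidal $\pi$, every $A$ in the orbit has $A_{21}\ne0$. Thus $\pi^{U^{\ell-1}}=0$, and
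\begin{equation}\label{eq:cusp}
\pi|_P\cong\tau_{\ell,1}.
\end{equation}
This also holds for the usual cuspidal representations when $\ell=1$.

\section{Proof of Theorem \ref{thm:main} for $n=2$}\label{sec:two}

Put $W^t_\eta=\Ind_P^G\tau_{t,\eta}=\Ind_{H_t}^G\theta_{t,\eta}$. As in \cite{GS}, we treat its non-regular part by induction on $\ell$. On the regular part we show that the sum of the multiplicities equals the sum of their squares.

\begin{lemma}\label{lem:square}
For $\ell\ge1$ and $0\le t\le\ell$, we have $\langle W^t_\eta,W^t_\eta\rangle=q^\ell\phi_t$.
\end{lemma}

\begin{proof}
A coset $gH_t$ is determined by the first column $(a,c)$ of $g$ and the class $\delta$ of $\det g$ in $\Gamma^0/\Gamma^t$. The element $\mat1x0y\in H_t$ sends $(a,c,\delta)$ to $(a+xc,yc,\delta)$. It fixes the coset exactly when $xc=(y-1)c=0$. We count the orbits that support an intertwiner according to the valuation $j\in[0,\ell]$ of $c$.

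For $j=0$ the stabilizer is trivial, and there are $\phi_t^2$ orbits. For $j\ge1$ we may take $g=\mat a0cd$. Elements of the stabilizer then satisfy
\[
\mat1x0y\,g=g\mat1{xd/a}0y .
\]
So $g$ intertwines $\theta_{t,\eta}$ if and only if $\varpi^{\ell-t}(d-a)\in\p^j$. This says that $\delta a^{-2}\in\Gamma^{e}$, where $e=\max\{0,j+t-\ell\}$. There are $\phi_j$ choices for $a$ modulo $\p^j$, then $\phi_{\min\{t,\ell-j\}}$ choices for $c$ modulo $\Gamma^t$, and $\phi_t/\phi_e$ choices for $\delta$. Since $\phi_0+\dots+\phi_i=q^i$, the total is
\[
\sum_{j=0}^{\ell-t}\phi_j\phi_t^2+\sum_{e=1}^t\frac{\phi_{\ell-t+e}}{\phi_e}\,\phi_{t-e}\,\phi_t
=q^{\ell-t}\phi_t\sum_{e=0}^t\phi_{t-e}=q^\ell\phi_t.\qedhere
\]
\end{proof}

For a character $\omega$ of $Z$, let $V^\ell_\omega=\Ind_{ZU}^G(\omega\otimes\psi_\ell)$. This is the part of $V^\ell$ with central character $\omega$.

\begin{lemma}\label{lem:linear}
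For $t<\ell$, we have $\langle V^\ell_\omega,W^t_\eta\rangle=\phi_t$.
\end{lemma}

\begin{proof}
Consider the double coset $ZUgH_t$, with $g=\mat abcd$. If $c\in\p$, then \eqref{eq:comm} with $x\in\p^{\ell-1}$ shows that it supports no intertwiner. Indeed, $\psi_t$ is trivial on $U^{\ell-1}$ and $\psi_\ell$ is not.

If $c$ is a unit, then only the identity of $ZU$ fixes $ge_1$, so $ZU\cap gH_tg^{-1}$ is trivial. There are $\phi_\ell^2q^{2\ell}$ such elements $g$. They form $\phi_\ell^2q^{2\ell}/(|ZU|\,|H_t|)=\phi_t$ double cosets, each contributing one.
\end{proof}

\begin{proposition}\label{prop:two}
Every $W^t_\eta$ is multiplicity-free, so $\mu_2(\co_\ell)=1$. If $\ell\ge2$ and $t<\ell$, then $W^t_\eta$ has exactly $\phi_t$ regular constituents with any given central character.
\end{proposition}

\begin{proof}
The case $\ell=1$ is classical, and the case $t=\ell$ is Lemma \ref{lem:gg}. Let $\ell\ge2$ and $t<\ell$. After a twist we may assume that $\eta=1$. Every constituent of $W=W^t_1$ then has a nonzero vector fixed by $h(\Gamma^{\ell-1})$. Hence a constituent with scalar orbit has orbit $0$.

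The non-regular part of $W$ is therefore $W^K$, which is the module $W^t_1$ of $\GL_2(\co_{\ell-1})$. It is multiplicity-free by induction. Applying Lemma \ref{lem:square} at levels $\ell$ and $\ell-1$, we get
\[
\sum_{\pi\text{ regular}}\langle W,\pi\rangle^2=(q^\ell-q^{\ell-1})\phi_t=\phi_\ell\phi_t.
\]
On the other hand, Lemmas \ref{lem:gg} and \ref{lem:linear} give
\[
\sum_{\pi\text{ regular}}\langle W,\pi\rangle=\sum_\omega\langle V^\ell_\omega,W\rangle=\phi_\ell\phi_t.
\]
So each $\langle W,\pi\rangle$ is $0$ or $1$. The last assertion now follows from Lemma \ref{lem:linear}.
\end{proof}

\section{Proof of Theorem \ref{thm:main} for $n\ge3$}\label{sec:higher}

In this section $\ell\ge2$. Put $\ell_1=\lfloor\ell/2\rfloor$ and $\ell_2=\lceil\ell/2\rceil$, and let $E_{ij}$ denote the matrix units.

\subsection{Representations with large multiplicities}
Let $m=n-1\geq 2$. The character $1+X\mapsto\psi(X_{nm})$ of $K^{\ell_2}$ has as its stabilizer the group $I$ of matrices that commute with $E_{mn}$ modulo $\p^{\ell_1}$. Define subgroups
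\begin{align*}
J&=\{g\in G: g_{ni}\in\p^{\ell_2}\ (i<n),\ \ g_{im}\in\p^{\ell_1}\ (i<m),\ \ g_{mm}-g_{nn}\in\p^{\ell_1}\},\\
S&=\{g\in P: g_{ni}\in\p^{\ell_2}\ (i<n),\ \ g_{im}\in\p^{\ell_1}\ (1<i<m),\ \ g_{mm}-g_{nn}\in\p^{\ell_1}\}.
\end{align*}
Then $K^{\ell_2}\subset J\subset I$ and $J\cap P\subset S$. Also $J=I$ when $\ell$ is even.

If $g,g'$ both lie in $J$, or both lie in $S$, then
\[
(gg')_{nm}=g_{nm}g'_{nn}+g_{nn}g'_{nm},\qquad (gg')_{nn}\equiv g_{nn}g'_{nn}\pmod{\p^{\ell_2}}.
\]
Hence $\lambda(g)=\psi(g_{nm}/g_{nn})$ is a character of each group. Taking the upper left $m\times m$ block modulo $\p^{\ell_2}$ maps $J$, $S$ and $J\cap P$ homomorphically onto the following subgroups of $\GL_m(\co_{\ell_2})$:
\[
\bar J=\{g: g_{im}\in\p^{\ell_1}\ (i<m)\},\qquad
\bar S=\{g: ge_1=e_1,\ g_{im}\in\p^{\ell_1}\ (1<i<m)\},\qquad Q=\bar J\cap\bar S.
\]
The kernel of $S\to\bar S$ lies in $J\cap P$. We inflate representations along these maps.

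\begin{lemma}\label{lem:construct}
Let $\rho$ be a representation of $\GL_m(\co_{\ell_2})$ that is irreducible on $\bar J$. If $\ell$ is odd, assume also that $m=2$ and that $\rho$ is cuspidal. Then $\pi=\Ind_J^G(\lambda\otimes\rho)$ is irreducible and has nilpotent orbit. For each irreducible representation $\sigma$ of $\bar S$, some constituent of $\pi|_P$ has multiplicity at least $\langle\rho,\sigma\rangle_Q$.
\end{lemma}

\begin{proof}
The group $K^{\ell_2}$ acts on $\lambda\otimes\rho$ through $\psi(X_{nm})$. By Clifford's theorem, the first assertion follows once $\Ind_J^I(\lambda\otimes\rho)$ is irreducible. This is clear for even $\ell$.

Let $\ell$ be odd. Each coset of $J$ in $I$ other than $J$ contains a block matrix $g=\mat10c1$, where $c=(c_1,c_2)$ has entries in $\p^{\ell_1}$, not both in $\p^{\ell_2}$. For $X\in M_2(\p^{\ell_1})$,
\[
g^{-1}\mat{1+X}001g=\mat{1+X}0{-cX}1\in J,
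\]
and $\lambda$ takes the value $\psi(-c_1X_{12}-c_2X_{22})$ on this element. So if $g$ intertwined $\lambda\otimes\rho$, the orbit of $\rho$ would contain two distinct matrices with the same first row. But a $2\times2$ matrix with no eigenvalue in $\kk$ has nonzero $(1,2)$ entry, so it is determined by its first row, trace and determinant. Mackey's criterion now gives irreducibility.

Finally, $\pi|_P$ contains
\[
\Ind_{J\cap P}^P(\lambda\otimes\rho)=\Ind_S^P\bigl(\lambda\otimes\Ind_Q^{\bar S}\rho\bigr),
\]
which contains $\langle\rho,\sigma\rangle_Q$ copies of $\Ind_S^P(\lambda\otimes\sigma)$.
\end{proof}

The irreducibility in the next lemma is an instance of the Jordan decomposition of Hill \cite{Hil93}; see \cite{Dag} for a recent treatment of a case in degree three. We prove it directly.

\begin{lemma}\label{lem:up}
Let $\pi$ be an irreducible representation of $\GL_n(\co_\ell)$ with nilpotent orbit. Suppose that $\pi|_{\PP_n}$ contains $\mu$ copies of an irreducible representation $\tau$. Then $\mu_N(\co_\ell)\ge\mu$ for every $N>n$.
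\end{lemma}

\begin{proof}
Choose $\eta$ with $\eta(1+x)=\psi(x)$ for $x\in\p^{\ell-1}$. Let $L\subset\GL_N(\co_\ell)$ be the block upper triangular subgroup of type $(n,N-n)$, and inflate $\pi_1=\pi\boxtimes(\eta\circ\det)$ to $L$. The restriction of $\Ind_L^{\GL_N}\pi_1$ to $\PP_N$ contains $\mu$ copies of $\Ind_{L\cap\PP_N}^{\PP_N}(\tau\boxtimes\eta\circ\det)$. So it suffices to show that no $g\notin L$ intertwines $\pi_1$.

Suppose that $g\notin L$ does. Then a constituent of $\pi_1|_{K\cap L}$ and a constituent of its $g$-conjugate agree on $K\cap L\cap gLg^{-1}$. As $K$ is abelian, they have a common extension $\psi_{A'}$ to $K$. Both $A'$ and $g^{-1}A'g$ have the form $\mat A*01$ with $A$ nilpotent. Comparing generalized kernels shows that $g\in LK^1$.

We may therefore take $g=\mat10Y1$, where $Y$ has entries in $\p^j$, not all in $\p^{j+1}$, and $1\le j<\ell$. For $X$ with entries in $\p^{\ell-1-j}$,
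\[
g^{-1}\mat1X01g=\mat{1+XY}X0{1-YX}.
\]
The elements $\mat1X01$ act trivially on $\pi_1$. Their conjugates act through the characters $X\mapsto\psi(\tr Y(A-1)X)$, with $A$ in the orbit of $\pi$. These characters are nontrivial because $A-1$ is invertible, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:fail}
The lower bounds in Theorem \ref{thm:main} hold. Moreover, if $q=2$ and $n\ge4$, then $\mu_n(\co_2)\ge2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:up}, it is enough to apply Lemma \ref{lem:construct} with $n=3$ and with $n=4$.

Let $n=3$, and let $\rho$ be a cuspidal representation of $\GL_2(\co_{\ell_2})$. By \eqref{eq:cusp}, its restriction $\sigma$ to $\bar S=\PP_2(\co_{\ell_2})$ is irreducible of dimension $\phi_{\ell_2}$. The group $\bar J$ contains a conjugate of $\bar S$, so $\rho$ is irreducible on $\bar J$ too. We have $Q=h(\Gamma^0)U^{\ell_1}$ inside $\GL_2(\co_{\ell_2})$, and $\langle\rho,\sigma\rangle_Q$ is at least the number of constituents of $\sigma|_Q$. For even $\ell$ the group $Q$ is abelian, so this number is $\phi_{\ell/2}$. For odd $\ell$ it has the abelian subgroup $h(\Gamma^1)U^{\ell_1}$ of index $q-1$, so the number is at least $\phi_{\ell_2}/(q-1)=q^{(\ell-1)/2}$.

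Now let $n=4$ and $\ell=q=2$. In $\GL_3(\mathbb F_2)$, the group $\bar J$ is isomorphic to $S_4$, the group $\bar S$ is dihedral of order $8$, and $Q$ is a Klein four-group. Let $\rho$ be an irreducible representation of $\GL_3(\mathbb F_2)$ of dimension three. Its traces on elements of order $2,3,4$ are $-1,0,1$. It is irreducible on $\bar J$, since $(9+9+6)/24=1$. Let $\sigma$ be the two-dimensional irreducible representation of $\bar S$. As $Q$ contains the center of $\bar S$,
\[
\langle\rho,\sigma\rangle_Q=\tfrac14\bigl(3\cdot2+(-1)(-2)\bigr)=2.\qedhere
\]
\end{proof}

\subsection{The exceptional pair}
We use the following result of Singla \cite{Sin}: for $\ell=2$, each $\psi_A$ extends to a character $\tilde\psi_A$ of its stabilizer $G_A$. Consequently, every irreducible representation of $G$ has the form $\pi=\Ind_{G_A}^G\xi$, where $\xi=\tilde\psi_A\otimes\rho$ and $\rho$ is an irreducible representation of the centralizer $C=G_A/K$ of $A$ in $\GL_n(\kk)$.

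\begin{proposition}\label{prop:exception}
If $q=2$, then $\mu_3(\co_2)=1$.
\end{proposition}

\begin{proof}
If $A$ is scalar, a twist of $\pi$ factors through $\GL_3(\kk)$ and \cite[Section 13]{Zel} applies. Otherwise, after a twist, either $A$ has a cyclic vector or $A$ has rank one. In the first case $C=\kk[A]^\times$ is abelian. In the second case there are two possibilities. If $A^2=A$, then $C\cong S_3$. If $A^2=0$, then $C$ is the dihedral group $D_8$ of order $8$, with center $\{1,1+A\}$. In both groups, an irreducible representation has dimension at most two, and a non-central involution has distinct eigenvalues on the two-dimensional one.

By Mackey's formula, $\pi|_P$ has one summand for each $C$-orbit of nonzero vectors $w\in\kk^3$. The isomorphism class of the $\kk[x]$-module $M_w=\kk^3/\kk[A]w$, with $x$ acting as $A$, determines the orbit of $w$. Indeed, if $A$ has a cyclic vector, the orbits correspond to the nonzero ideals of $\kk[A]$, and the ideal is the annihilator of $M_w$. If $A$ has rank one, there are three orbits: $\im A\setminus\{0\}$, $\ker A\setminus\im A$, and the remaining vectors. For these, $M_w$ is respectively a plane with zero action, a plane with nonzero action, and a line.

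Fix $w$, and conjugate $A$ so that $w=e_1$. The corresponding summand is $\Ind_H^P\xi$, where $H=G_A\cap P$. Write $A=\mat**cD$ with $D\in M_2(\kk)$. The restriction of $\psi_A$ to $K\cap P$ records exactly the pair $(c,D)$, and $\mat1z0y\in P$ acts by
\[
(c,D)\mapsto\bigl(yc,\ y(D-cz)y^{-1}\bigr).
\]
The $P$-orbit of $(c,D)$ determines $M_w$. Hence different summands are disjoint. By Clifford's theorem, it remains to show that $\Ind_H^{H'}\xi$ is multiplicity-free, where $H'$ is the stabilizer of $(c,D)$ in $P$.

\emph{Case 1: $c\ne0$.} Modulo $K$, an element of $H'$ is determined by its block $y$, and $y$ fixes $c$. So $[H':K\cap P]\le2$. If $\dim\xi=1$, the claim follows. If $\dim\xi=2$, then $w$ lies in the third orbit, which has $|C|/2$ elements. The stabilizer of $w$ in $C$ is generated by an involution, which is non-central because $Aw\ne0$. Thus $H=H'$, and $\xi|_H$ is multiplicity-free.

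\emph{Case 2: $c=0$ and $D$ is non-scalar.} Let $U_P$ be the abelian normal subgroup of $P$ defined by $y=1$. The centralizer $\kk[D]^\times$ of $D$ is the image of $\kk[A]^\times$. The latter group fixes $e_1$, because $\kk^\times$ is trivial. Hence $H'=HU_P$, and $\Ind_H^{H'}\xi$ restricts to $\Ind_{H\cap U_P}^{U_P}\xi$ on $U_P$. So it suffices that $\xi|_{H\cap U_P}$ be multiplicity-free, and we may assume that $\dim\xi=2$. Then $e_1\in\ker A\setminus\im A$. Let $f$ be the nonzero linear form vanishing on $e_1$ and $\im A$. The map $w'\mapsto w'+f(w')e_1$ is a non-central involution in $C$, and it lifts to $H\cap U_P$. This proves the claim.

\emph{Case 3: $c=0$ and $D$ is scalar.} Then $A$ has rank one, $D=0$ and $e_1\in\im A$. So $\xi$ is trivial on $K\cap P$, and we are inducing an irreducible representation from $C\cong S_3$ or $D_8$ to $\PP_3(\mathbb F_2)\cong S_4$. The character table of $S_4$ shows that its irreducible representations are multiplicity-free on both of these subgroups.
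\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The listed pairs are strong Gelfand pairs by Proposition \ref{prop:two}, by \cite[Section 13]{Zel} and by Proposition \ref{prop:exception}. For $n\ge3$ and $\ell\ge2$, the lower bounds of Proposition \ref{prop:fail} exceed $1$ unless $\ell=q=2$. In that case the same proposition excludes $n\ge4$.
\end{proof}

\section{Proof of Theorem \ref{thm:rings}}\label{sec:rings}

Let $\m$ be the maximal ideal of $R$, and let $\kk=R/\m$. Since $R$ has a principal quotient of length two, Theorem \ref{thm:main} settles the case $n\ge4$.

For $n\le3$, we pass to a quotient and assume that $\m^2=0$ and $\dim_\kk\m=2$. Write $x^{(1)},x^{(2)}$ for the coordinates of $x\in\m$ in a fixed basis, and fix a nontrivial additive character $\psi_\kk$ of $\kk$. Put $G=\GL_n(R)$ and $P=\PP_n(R)$. The characters of $K=1+M_n(\m)$ are
\[
1+X\mapsto\psi_\kk\bigl(\tr A_1X^{(1)}+\tr A_2X^{(2)}\bigr),\qquad A_1,A_2\in M_n(\kk).
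\]
The stabilizer $I$ of such a character is the preimage of the joint centralizer of $A_1$ and $A_2$. If $\lambda$ is a character of $I$ that extends it, then $\pi=\Ind_I^G\lambda$ is irreducible, and $\pi|_P$ contains $\Ind_{I\cap P}^P\lambda$.

For $n=2$, take $(A_1,A_2)=(E_{11},E_{12})$. Then $I=ZK$ is abelian, so an extension $\lambda$ exists. It is trivial on $I\cap P=K\cap P$. Hence $\pi|_P$ contains the regular representation $\mathbb C[\PP_2(\kk)]$, in which one constituent has multiplicity $q-1$.

For $n=3$, take $(A_1,A_2)=(E_{12},E_{13})$. The group $I$ consists of the elements of $G$ whose reduction lies in $\kk^\times+\kk E_{12}+\kk E_{13}$. An extension is
\[
\lambda(g)=\psi_\kk\bigl((g_{21}/g_{11})^{(1)}+(g_{31}/g_{11})^{(2)}\bigr).
\]
It is trivial on $I\cap P$, and $P/(I\cap P)\cong\GL_2(\kk)$. Hence $\pi|_P$ contains $q$ copies of the Steinberg representation of $\GL_2(\kk)$. This proves Theorem \ref{thm:rings}. \qed

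\begin{remark}\label{rem:two}
The condition $q\ge3$ in Theorem \ref{thm:rings} is needed: if $q=2$, $\m^2=0$ and $\dim_\kk\m=2$, then $\mu_2(R)=1$. To see this, let $\pi$ be irreducible and lie above $(A_1,A_2)$. If $1,A_1,A_2$ are linearly dependent, a twist of $\pi$ factors through a principal quotient of $R$, and Theorem \ref{thm:main} applies.

Otherwise $I=K$. Then $\pi|_P$ has three Mackey summands, indexed by the nonzero $w\in\kk^2$. Each is induced from a character of the index-two subgroup $K\cap P$, and so is multiplicity-free. The $P$-orbit of that character determines the triples $(b_0,b_1,b_2)\in\kk^3$ for which $b_0+b_1A_1+b_2A_2$ has image in $\kk w$. This imposes two linear conditions, so there is a nonzero such triple, and it determines $w$. The summands are therefore disjoint.
\end{remark}

\section{Decomposition of degenerate Gelfand-Graev modules of $\GL_2(\co_\ell)$}\label{sec:dgg}

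In this section $n=2$, $\ell\ge2$ and $t<\ell$. We write characters of $T$ as pairs $\chi=(\chi_1,\chi_2)$, and put $j(\chi)=v(\chi_1\chi_2^{-1})$.

Choose $q$ characters of $\Gamma^0$ with distinct restrictions to $\Gamma^{\ell-1}$. Every non-regular irreducible representation is, in a unique way, the twist by one of them of a representation of $\GL_2(\co_{\ell-1})$. Since twisting preserves $m_t$, part (1) of Theorem \ref{thm:dgg} follows. The cuspidal case of part (2) follows from \eqref{eq:cusp}.

\subsection{Split semisimple case}
For every $p$, the split semisimple representations are exactly the $\pi=\Ind_{\B(\co_\ell)}^G\chi$ with $j(\chi)=0$; see \cite{Onn,Sta}. The dimension of $\pi^{U^t}$ is the number of $U^t$-orbits on the projective line whose stabilizers act trivially on the fiber.

The points $[a:1]$ form $q^t$ free orbits. For $c\in\p$, the element $u(x)$ fixes $[1:c]$ exactly when $xc^2=0$, and it then acts by $(\chi_1\chi_2^{-1})(1+xc)$. As $j(\chi)=0$, this character of the stabilizer is trivial exactly when $c\p^t=0$. This gives $q^t$ further orbits, all of them fixed points. Hence $\dim\pi^{U^t}=2q^t$ for all $t<\ell$, and \eqref{eq:fixed} gives $m_t(\pi)=2$. This completes part (2).

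\subsection{Split non-semisimple case}
Let $\pi$ be split non-semisimple, with an invariant inner product $(\,\cdot\mid\cdot\,)$, and put $\pi_0=\pi^{U^{\ell-1}}$. We first describe $\pi_0$ by a finite analogue of the Kirillov model.

\begin{lemma}\label{lem:basis}
The restriction of $\pi_0$ to $T$ is multiplicity-free. Its characters $\chi$ satisfy $j(\chi)\ge1$, and they form a set
\[
X(\pi)=\{(\chi_1\eta^{-1},\chi_2\eta):v(\eta)\ge1\},
\]
where $\chi$ is any one of them. Let $f_\chi$, $\chi\in X(\pi)$, be unit eigenvectors. If $\chi'\ne\chi$ and $i=v(\chi_2'\chi_2^{-1})$, then $(\bar u(\varpi^i)f_\chi\mid f_{\chi'})\ne0$.
\end{lemma}

\begin{proof}
The orbit of $\pi$ has $q^2-1$ elements, and their eigenspaces for $K$ have equal dimension. The space $\pi_0$ is the sum of the eigenspaces of the $q-1$ matrices $\mat\alpha b0\alpha$, where $\alpha$ is fixed and $b\in\kk^\times$. Lemma \ref{lem:gg} and \eqref{eq:fixed} give $\dim\pi-\dim\pi_0=\phi_\ell$. Therefore $\dim\pi_0=\phi_\ell/q=\phi_{\ell-1}$.

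The space $\pi_0$ is stable under $T$, $U$ and $\bar u(\p)$. The group $T\cap K$ acts on it through $\psi_{\alpha I}$, which gives $j(\chi)\ge1$. The group $\bar u(\p)$ acts through characters $c\mapsto\psi(bc)$ with $b\in\co_{\ell-1}^\times$. The torus permutes these $\phi_{\ell-1}$ characters transitively, with stabilizer $Zh(\Gamma^{\ell-1})$. So each occurs once, and $\pi_0|_T$ is induced from a character of $Zh(\Gamma^{\ell-1})$. This proves the description of $X(\pi)$.

Let $f\in\pi_0$ be a unit vector with $\bar u(c)f=\psi(c)f$ for $c\in\p$. Then $f_\chi$ is a multiple of $\sum_y\chi_2(y)^{-1}h(y)f$, where $y$ runs over $\Gamma^0/\Gamma^{\ell-1}$, and the vectors $h(y)f$ are orthonormal. Hence $(\bar u(\varpi^i)f_\chi\mid f_{\chi'})$ is a nonzero multiple of
\[
\sum_y(\chi_2'\chi_2^{-1})(y)\,\psi(\varpi^i/y).
\]
Both characters in this Gauss sum are primitive modulo $\p^{\ell-i}$, so the sum is nonzero.
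\end{proof}

For $\chi\in X(\pi)$, let $s_\pi(\chi)\in[1,\ell]$ be the largest $s$ such that $U^{\ell-s}$ fixes $f_\chi$. Since $T$ normalizes $U^{\ell-s}$, Lemma \ref{lem:basis} gives
\begin{equation}\label{eq:count}
\dim\pi^{U^{\ell-s}}=\#\{\chi\in X(\pi):s_\pi(\chi)\ge s\}\qquad(1\le s\le\ell).
\end{equation}
The main step is the following lemma. It is analogous to the formulas for the conductors of twists in the theory of newforms.

\begin{lemma}\label{lem:key}
Let $\chi\in X(\pi)$ and $1\le s\le s_\pi(\chi)$. Put $\kappa=\chi_1\chi_2^{-1}$, and let $\chi'=(\chi_1\eta^{-1},\chi_2\eta)\in X(\pi)$. Then
\[
s_\pi(\chi')\ge s\iff v(\eta)+v(\kappa\eta^{-1})\ge s.
\]
\end{lemma}

\begin{proof}
If $\eta=1$, both sides hold. Otherwise put $i=v(\eta)$, $c=\varpi^i$ and $F=\bar u(c)f_\chi$. For $x\in\p^{\ell-s}$ and $y=1+xc$, we have the identity
\[
h(y)\,u(x)\,\bar u(c)=\bar u(c)\,u(x)\mat y001.
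\]
Applying it to $f_\chi$ gives $h(y)u(x)F=\chi_1(y)F$. Therefore
\[
(u(x)F\mid f_{\chi'})=(\kappa\eta^{-1})(1+xc)\,(F\mid f_{\chi'}),
\]
and $(F\mid f_{\chi'})\neq0$ by Lemma \ref{lem:basis}. Now average over $x$.

The orthogonal projection onto $\pi^{U^{\ell-s}}$ commutes with $T$, so it either fixes or kills $f_{\chi'}$. Thus the average of the left side is nonzero exactly when $s_\pi(\chi')\ge s$. The average of the right side is nonzero exactly when $\kappa\eta^{-1}$ is trivial on $\Gamma^{\ell-s+i}$, that is, when $v(\kappa\eta^{-1})\ge s-i$.
\end{proof}

\begin{lemma}\label{lem:balls}
Let $\chi\in X(\pi)$, $1\le s\le s_\pi(\chi)$ and $j=j(\chi)$. Put $Y=\{\chi'\in X(\pi):s_\pi(\chi')\ge s\}$.
\begin{enumerate}
\item If $s\le2j$, then $|Y|=\phi_{\ell-\lceil s/2\rceil}$, and $2j(\chi')\ge s$ for all $\chi'\in Y$.
\item If $s>2j$, then $|Y|=2\phi_{\ell-s+j}$, and $j(\chi')=j$ for all $\chi'\in Y$.
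\end{enumerate}
\end{lemma}

\begin{proof}
We keep the notation of Lemma \ref{lem:key}, so that $v(\kappa)=j$ and $j(\chi')=v(\kappa\eta^{-2})$. The smaller of $v(\eta)$ and $v(\kappa\eta^{-1})$ is at most $j$, and it equals $j$ if the two differ.

For $s\le2j$, the condition in Lemma \ref{lem:key} is therefore equivalent to $v(\eta)\ge\lceil s/2\rceil$. This gives (1).

For $s>2j$, the condition holds exactly when one of the two valuations is at least $s-j$, the other then being $j$. These two possibilities define disjoint cosets of size $\phi_{\ell-s+j}$. Since $\kappa\eta^{-2}=(\kappa\eta^{-1})\eta^{-1}$, we get (2).
\end{proof}

\begin{lemma}\label{lem:reps}
Let $\chi$ be any character of $T$ with $j(\chi)\ge1$, and let $1\le s\le\ell$. There are exactly $q^{\ell-s}$ split non-semisimple representations $\pi$ with $\chi\in X(\pi)$ and $s_\pi(\chi)\ge s$.
\end{lemma}

\begin{proof}
Let $\pi$ be regular with central character $\chi_1\chi_2$. The multiplicity of $\chi$ in $\pi^{U^{\ell-s}}$ is $\sum_{i\le\ell-s}\langle\pi|_P,\tau_{i,\chi_2}\rangle$. By Proposition \ref{prop:two}, the sum of these multiplicities over all such $\pi$ is $\sum_{i\le\ell-s}\phi_i=q^{\ell-s}$.

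If the multiplicity is nonzero, the orbit of $\pi$ contains an upper triangular matrix with equal diagonal entries, because $j(\chi)\ge1$. Then $\pi$ is split non-semisimple, and the multiplicity is $1$ by Lemma \ref{lem:basis}.
\end{proof}

We can now define the families. Given $\pi$, let $r$ be the maximum of $s_\pi$ and let $\chi$ attain it. Put $\pi$ in $\cN_r$ if $r\le2j(\chi)$, and in $\cS_{j(\chi)}$ otherwise. By Lemma \ref{lem:balls}, this does not depend on the choice of $\chi$.

\begin{proof}[Proof of Theorem \ref{thm:dgg}(3)]
We count pairs $(\pi,\chi)$ with $s_\pi(\chi)\ge s$ in two ways, using Lemmas \ref{lem:balls} and \ref{lem:reps}.

First fix $j\geq1$ with $2j<s\le\ell$, and require $j(\chi)=j$. There are $\phi_\ell(\phi_{\ell-j}-\phi_{\ell-j-1})$ such characters $\chi$. So the number of representations $\pi$ that occur is
\[
\frac{\phi_\ell(\phi_{\ell-j}-\phi_{\ell-j-1})\,q^{\ell-s}}{2\phi_{\ell-s+j}}=\tfrac12\phi_\ell\phi_{\ell-2j}.
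\]
These sets of representations decrease as $s$ increases, but their size does not depend on $s$. Hence they all coincide. It follows that every member of $\cS_j$ has $r=\ell$, and that $|\cS_j|=\frac12\phi_\ell\phi_{\ell-2j}$.

Next require $2j(\chi)\ge s$. There are $\phi_\ell\phi_{\ell-\lceil s/2\rceil}$ such characters, so $\phi_\ell q^{\ell-s}$ representations occur. By Lemma \ref{lem:balls}, they are the members of the $\cN_r$ with $r\ge s$ and of the $\cS_j$ with $2j\ge s$. Thus
\[
\sum_{r\ge s}|\cN_r|+\sum_{s\le2j<\ell}|\cS_j|=\phi_\ell q^{\ell-s}\qquad(1\le s\le\ell).
\]
Taking successive differences gives the stated values of $|\cN_r|$.

It remains to find the multiplicities. Put $d_s=\dim\pi^{U^{\ell-s}}$ and $d_{\ell+1}=0$. By \eqref{eq:count} and Lemma \ref{lem:balls},
\[
d_s=\begin{cases}\phi_{\ell-\lceil s/2\rceil},&s\le r,\\0,&s>r,\end{cases}\quad\text{for }\pi\in\cN_r,
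\qquad
d_s=\begin{cases}\phi_{\ell-\lceil s/2\rceil},&s\le 2j,\\2\phi_{\ell-s+j},&2j<s\le\ell,\end{cases}\quad\text{for }\pi\in\cS_j.
\]
By \eqref{eq:fixed}, we have $m_{\ell-s}(\pi)=(d_s-d_{s+1})/\phi_{\ell-s}$. Substituting the values of $d_s$ gives the formulas in the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bound}]
We have $2\phi_{i-1}\le q^i\le2\phi_i$ for $i\ge1$, and $2\phi_{i-1}\le\phi_i$ for $i\ge2$. Together with parts (2) and (3) of Theorem \ref{thm:dgg}, these inequalities show that the stated value is the maximum of $m_t$ over the regular representations. For odd $s=\ell-t\ge3$ it is attained on $\cS_i$, and for even $s$ it is attained on $\cN_s$ unless it equals $2$. The value $2$ is attained on the split semisimple representations.

For fixed $t$, the same inequalities show that the stated value does not decrease with $\ell$. By part (1), the non-regular representations contribute $a(t,\ell-1)$. The result follows by induction on $\ell$, starting from $a(t,t)=1$ for $t\ge1$ and from $a(0,1)\le2$.
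\end{proof}

\end{document}
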